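\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\too}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\begin{document}

\title{Triples of transverse flags in real flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we count the connected components of the intersection of two opposite open Bruhat cells in all flag manifolds of all real simple Lie groups, the complete flags of split groups being already understood. The signs of the fundamental minors separate the components, unless the flag manifold projects onto one carrying a positive structure. As an application, we count the components of the space of triples of pairwise transverse flags.
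\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Transverse flags} Let $d \ge 2$ be an integer and $\Theta$ a subset of $\{1, \dots, d-1\}$ stable under $j \mapsto d-j$. Two flags $(E_j)_{j \in \Theta}$ and $(E'_j)_{j \in \Theta}$ of $\R^d$, indexed by dimension, are \emph{transverse} if $E_j \cap E'_{d-j} = 0$ for all $j \in \Theta$. Fix two transverse flags. How many connected components does the set of flags transverse to both have?

Transversality amounts to the non-vanishing of some determinants, and their signs show that there are at least $2^{|\Theta|}$ components. For complete flags there are more. The question, which in this case goes back to Arnold, was solved by B.~Shapiro, M.~Shapiro and Vainshtein \cite{SSV1, SSV2}: the answer is $3 \cdot 2^{d-1}$ for $d \ge 6$.

The same problem arises for any real simple Lie group $G$ and any flag manifold $G/P_\Theta$, where $\Theta$ is a subset of the set $\Delta$ of simple restricted roots. One asks for the components of the intersection
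$$ \Omega_\Theta \subset G/P_\Theta $$
of the open orbits of two opposite minimal parabolic subgroups. These components are basic objects in the study of discrete subgroups. Positivity in the sense of Guichard and Wienhard \cite{GW} singles out some of them, and the restrictions on Anosov subgroups found by Dey \cite{Dey} and by Dey, Greenberg and Riestenberg \cite{DGR} come from the way an involution permutes them. They have been counted for the following families:
\begin{enumerate}
\item complete flags of split groups, by the works quoted above together with \cite{Rietsch, SSVZ, Zelevinsky, GSV};
\item flag manifolds for which $P_\Theta$ has abelian unipotent radical, where the answer is a form of Sylvester's law of inertia \cite{Kaneyuki};
\item self-opposite flag manifolds of the groups $\mathrm{SO}_0(p,q)$, by Kineider and Troubat \cite{KT}.
\end{enumerate}
This leaves out most partial flag manifolds of $\SL_d(\R)$, of $\mathrm{Sp}_{2n}(\R)$ and of the exceptional groups. We settle all the remaining cases. The argument is uniform and covers (2) and (3) as well. The counts in (1) are not proved again here.

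\subsection{The role of signs} Call a simple root $\alpha$ \emph{thin} if $\dim \g_\alpha + \dim \g_{2\alpha} = 1$, and let $\Theta_1$ be the set of thin roots in $\Theta$. To a thin root is attached a real generalized minor, and the signs of these minors define a map
$$ \sgn \colon \pi_0(\Omega_\Theta) \too \{\pm 1\}^{\Theta_1}. $$

In order to study its fibres we join a flag to a base flag by a gallery, and record the signs of the minors all along the gallery. This identifies $\pi_0(\Omega_\Theta)$ with the set of orbits of a group acting on a vector space over $\F$. For complete flags of split groups such a description is due to Shapiro, Shapiro, Vainshtein and Zelevinsky \cite{SSVZ, Zelevinsky}, and the group is generated by transvections. Here it is derived from Deodhar's decomposition \cite{Deodhar}, which Rietsch used for the same purpose \cite{Rietsch}.

Two things happen in the general case. The roots that are not thin disappear from the description. A thin root outside $\Theta$ adds a translation to the group, and the conjugates of this translation spread along the Dynkin diagram. The only edge they cannot pass is a double one, in the direction from the short root to the long root.

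\subsection{Statement of the results} Throughout, $\g$ is a non-compact real simple Lie algebra, $G$ is a connected group with Lie algebra $\g$, and $\Sigma$ is the restricted root system.

\subsubsection{Two opposite cells} We say that the pair $(\g, \Theta)$ is
\begin{itemize}
\item \emph{complete} if $\g$ is split and $\Theta = \Delta$;
\item \emph{special} if it is not complete, $\Sigma$ is of type $B_n$ ($n \ge 3$), $C_n$ ($n \ge 2$) or $F_4$, and $\Theta_1$ contains all the long simple roots;
\item \emph{ordinary} otherwise.
\end{itemize}

\begin{theorem} \label{thm:cells} Let $r = |\Theta_1|$.
\begin{enumerate}
\item If $(\g, \Theta)$ is ordinary, then $\sgn$ is bijective. In particular $\Omega_\Theta$ has $2^r$ connected components.
\item If $(\g, \Theta)$ is special, then the number of connected components of $\Omega_\Theta$ is $(n+1)2^{r-1}$ in type $C_n$, $11$ in type $B_3$, and $3 \cdot 2^r$ in types $B_n$ $(n \ge 4)$ and $F_4$.
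\end{enumerate}
\end{theorem}

For the split groups of type $A$, $D$, $E$ and $G_2$, forgetting a single piece of the flag is thus enough to remove all the components that the minors do not see. In general the presence of such components has the following meaning.

\begin{corollary} \label{cor:positivity} Suppose $\g \not\simeq \mathfrak{sl}_2(\R)$. The map $\sgn$ is always surjective. It fails to be injective if and only if $\Theta$ contains a non-empty subset $\Theta'$ such that $G$ has a $\Theta'$-positive structure.
\end{corollary}

\subsubsection{Triples of flags} Suppose that $\Theta$ is stable under the opposition involution $\alpha \mapsto \alpha^\ast$. Then $\Omega_\Theta$ is the set of flags transverse to two given transverse flags. Let $T_\Theta \subset (G/P_\Theta)^3$ be the set of pairwise transverse triples. As $G$ is connected, $T_\Theta$ has the same components as the configuration space $T_\Theta/G$.

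\begin{theorem} \label{thm:triples} Let $r^\ast$ be the number of orbits of the opposition involution in $\Theta_1$. If $(\g, \Theta)$ is not complete, the number of connected components of $T_\Theta$ is the one given in the last column of the table below.
\end{theorem}

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c}
$(\g, \Theta)$ & $|\pi_0(\Omega_\Theta)|$ & $|\pi_0(T_\Theta)|$ \\
\hline
ordinary & $2^r$ & $2^{r^\ast}$ \\
special, $C_n$ & $(n+1)2^{r-1}$ & $(n+1)2^{r-1}$ \\
special, $B_3$ & $11$ & $5$ \\
special, $B_n$ with $n \ge 4$ even & $3 \cdot 2^{n-1}$ & $2^{n-1} + 4$ \\
special, $B_n$ with $n \ge 5$ odd & $3 \cdot 2^{n-1}$ & $2^{n-1} + 2$ \\
special, $F_4$ & $3 \cdot 2^r$ & $3 \cdot 2^{r-1}$
\end{tabular}
\end{center}

\medskip

For a semi-simple group both spaces are products over the simple factors, so the numbers multiply.

\subsection{Organization of the paper} Section \ref{sec:conventions} collects what is needed on real groups, minors and transvections. In Section \ref{sec:galleries} the problem is translated into linear algebra over $\F$. Theorem \ref{thm:cells} and Corollary \ref{cor:positivity} are proved in Section \ref{sec:count}, and Theorem \ref{thm:triples} in Section \ref{sec:triples}.

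\section{Conventions and reminders} \label{sec:conventions}

\subsection{Real groups and flag manifolds} The flag manifolds of $G$ depend only on $\g$. We may therefore take for $G$ the group of real points of a simply connected semi-simple real algebraic group; it is a connected Lie group. The structure theory used below can be found in \cite[Chapters VI and VII]{Knapp}.

Let $S$ be a maximal split torus, $Z$ and $N$ its centralizer and normalizer in $G$, and $W = N/Z$ the Weyl group, with longest element $w_\circ$. Let $U$ and $U^-$ be the unipotent subgroups given by the positive and the negative roots, and set $P = ZU$. The group $G$ is the disjoint union of the cells $U^- w P$ for $w \in W$. If $g \in U^- w P$ we call $w$ the \emph{position} of $g$. The elements close to $g$ have position $\le w$ in the Bruhat order.

For $\Theta \subset \Delta$, let $W_\Theta$ be the subgroup generated by the reflections $s_\alpha$ with $\alpha \in \Delta \smallsetminus \Theta$. Set $P_\Theta = P W_\Theta P$ and
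$$ \Omega_\Theta = (U w_\circ P_\Theta \cap U^- P_\Theta)/P_\Theta. $$
An element of $G$ lies in $U^- P_\Theta$ exactly when its position belongs to $W_\Theta$.

For $\alpha \in \Delta$, let $U_{\pm \alpha}$ be the unipotent subgroup with Lie algebra $\g_{\pm\alpha} \oplus \g_{\pm 2\alpha}$, and let $d_\alpha$ be its dimension. The groups $U_\alpha$ and $U_{-\alpha}$ generate a connected group $G_\alpha$ of real rank one. One has $U = U^\alpha \rtimes U_\alpha$, where $U^\alpha$ corresponds to the other positive roots and is normalized by $G_\alpha$. Set $Z_\alpha = Z \cap G_\alpha$ and pick $\dot{s}_\alpha \in N \cap G_\alpha$ representing $s_\alpha$. The Bruhat decomposition of $G_\alpha$ gives
\begin{equation} \label{eq:rankone}
y \dot{s}_\alpha \in U_{-\alpha}\, m(y)\, U_\alpha \qquad \textup{for } y \in U_\alpha \smallsetminus \{1\},
\end{equation}
with a unique $m(y) \in Z_\alpha$.

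\begin{lemma} \label{lem:connected} If $d_\alpha \ge 2$, then $Z_\alpha$ is connected.
\end{lemma}

\begin{proof} The quotient of the connected group $G_\alpha$ by $Z_\alpha U_\alpha$ is a sphere of dimension $d_\alpha$, which is simply connected.
\end{proof}

\subsection{Thin roots and minors} Let $\Delta_1 = \{\alpha \in \Delta : d_\alpha = 1\}$ be the set of thin roots. According to the table of multiplicities \cite[Chapter X, Table VI]{Helgason}, there are three possibilities:
\begin{enumerate}
\item[(a)] $\Delta_1$ is empty;
\item[(b)] $\Delta_1 = \Delta$, that is, $\g$ is split;
\item[(c)] $\Sigma$ is of type $B_n$, $C_n$ or $F_4$, and $\Delta_1$ is the set of long simple roots.
\end{enumerate}
Case (c) occurs for $\mathfrak{so}(p,q)$ with $p \ge q+2 \ge 4$, for $\mathfrak{su}(n,n)$ and $\mathfrak{so}^\ast(4n)$ with $n \ge 2$, and for $\mathfrak{e}_{7(-25)}$, $\mathfrak{e}_{6(2)}$, $\mathfrak{e}_{7(-5)}$, $\mathfrak{e}_{8(-24)}$.

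Let $\alpha$ be thin. Then $G_\alpha$ is the image of a homomorphism $\phi_\alpha \colon \SL_2(\R) \to G$, and $Z_\alpha = \alpha^\vee(\R^\times)$. Take
$$ \dot{s}_\alpha = \phi_\alpha \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}, \qquad y_\alpha(\tau) = \phi_\alpha \begin{pmatrix} 1 & \tau \\ 0 & 1 \end{pmatrix}, $$
so that $m(y_\alpha(\tau)) = \alpha^\vee(\tau)$ for $\tau \neq 0$. The group $Z$ acts on the line $\g_\alpha$ by a character $a_\alpha \colon Z \to \R^\times$.

Exactly one root of $\g_\C$ restricts to $\alpha$. It is simple for a compatible order, and its coroot is $\alpha^\vee$. The corresponding fundamental weight generates the character group of the complexification of $P_{\{\alpha\}}$. It is defined over $\R$, because a non-zero multiple of it is the determinant of the action on the nilpotent radical. Hence the associated fundamental representation $V_\alpha$ is real, with a real highest weight vector $v_\alpha$.

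This vector is fixed by $U$ and by the groups $G_\beta$ with $\beta \neq \alpha$, and $Z$ acts on it by a character $\chi_\alpha$. The restriction $\omega_\alpha$ of $\chi_\alpha$ to $S$ is the fundamental weight of $\Sigma$ attached to $\alpha$. The vectors $v_\alpha$ and $\dot{s}_\alpha v_\alpha$ span the standard representation of $G_\alpha$, and are fixed by $U^\alpha$. Let $v_\alpha^\ast$ be the linear form which takes the value $1$ on $v_\alpha$ and vanishes on the lower weight spaces of $S$. For $g \in G$ set
$$ D_\alpha(g) = v_\alpha^\ast(g v_\alpha), \qquad D'_\alpha(g) = v_\alpha^\ast(g \dot{s}_\alpha v_\alpha). $$

\begin{lemma} \label{lem:minors} Let $\alpha$ be a thin root and $\beta \in \Delta \smallsetminus \{\alpha\}$.
\begin{enumerate}
\item $D_\alpha$ is invariant under $U^-$ on the left, and under $U$ and $G_\beta$ on the right. It is non-zero in positions $1$ and $s_\beta$, and zero in position $s_\alpha$.
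\item If $g' = g y_\alpha(\tau) \dot{s}_\alpha$, then $D_\alpha(g') = D'_\alpha(g) + \tau D_\alpha(g)$ and $D'_\alpha(g') = -D_\alpha(g)$.
\item If $n \in N$ represents $s_\alpha$, then $D'_\alpha$ is constant on $U^- n U$, and
$$ D'_\alpha(nm) = a_\alpha(m)^{-1} D'_\alpha(n) \qquad \textup{for } m \in Z_\beta. $$
\end{enumerate}
\end{lemma}

\begin{proof} (1) The form $v_\alpha^\ast$ is $U^-$-invariant. On the cell of $w$ the function $D_\alpha$ is non-zero if $w$ fixes $\omega_\alpha$, and zero otherwise.

(2) This is a computation in $\SL_2(\R)$.

(3) For $u \in U$ the vector $u \dot{s}_\alpha v_\alpha - \dot{s}_\alpha v_\alpha$ is a multiple of $v_\alpha$, and $v_\alpha^\ast(n v_\alpha) = 0$. This gives the first assertion. The group $Z$ acts on $\dot{s}_\alpha v_\alpha \in \g_{-\alpha} v_\alpha$ by $\chi_\alpha a_\alpha^{-1}$, and $\chi_\alpha$ is trivial on $Z_\beta$. This gives the second.
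\end{proof}

\subsection{Transvections} Let $E$ be a finite-dimensional vector space over $\F$ with a quadratic form $Q$, and set $b(x,y) = Q(x+y) + Q(x) + Q(y)$. A vector $e$ with $Q(e) = 1$ defines a transvection
$$ \tau_e(x) = x + b(x,e) e, $$
which preserves $Q$. Let $B \subset E$ be a linearly independent set of such vectors, $E_B$ its span, and $\Gamma$ the group generated by the $\tau_e$ with $e \in B$. The \emph{graph} of $B$ has an edge between $e$ and $e'$ when $b(e,e') = 1$. We shall use the following result of Shapiro, Shapiro, Vainshtein and Zelevinsky.

\begin{theorem}[{\cite[\S 6]{SSVZ}, see also \cite{Seven}}] \label{thm:SSVZ} Suppose that the graph of $B$ is connected and contains the Dynkin diagram $E_6$ as an induced subgraph. Then, in each coset of $E_B$, the points not fixed by $\Gamma$ form exactly two $\Gamma$-orbits, distinguished by the value of $Q$.
\end{theorem}

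\section{Galleries and signs} \label{sec:galleries}

\subsection{Setup} Write $\Delta = \Delta^+ \sqcup \Delta^-$ so that adjacent nodes of the Dynkin diagram lie in different parts. Let $c_\pm$ be the product of the commuting reflections $s_\alpha$ with $\alpha \in \Delta^\pm$, and let $h$ be the Coxeter number of $W$. The product $c_+ c_- c_+ \cdots$ with $h$ factors is a reduced expression of $w_\circ$ \cite[Chapitre V, \S 6, Exercice 2]{Bourbaki}. Denote its letters by $\alpha_1, \dots, \alpha_\ell$ and write $\dot{s}_k = \dot{s}_{\alpha_k}$.

A root $\alpha$ occurs $h_\alpha$ times in this word, where $h_\alpha = \lceil h/2 \rceil$ on $\Delta^+$ and $h_\alpha = \lfloor h/2 \rfloor$ on $\Delta^-$. An index $k$ is also written $(\alpha, t)$ if it is the $t$-th occurrence of $\alpha$. The indices $(\alpha, t)$ form the \emph{row} of $\alpha$. We call $k = (\alpha, t)$ \emph{last} if $t = h_\alpha$. Otherwise we call it \emph{inner} and set $k^+ = (\alpha, t+1)$. Each neighbour $\beta$ of $\alpha$ occurs exactly once between $k$ and $k^+$, at the index $(\beta, t')$ with
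$$ t' = \begin{cases} t & \textup{if } \alpha \in \Delta^+, \\ t+1 & \textup{if } \alpha \in \Delta^-. \end{cases} $$

Consider the space of galleries $Y = U_{\alpha_1} \times \cdots \times U_{\alpha_\ell}$. For a point $(u_1, \dots, u_\ell)$ of $Y$ set $g_0 = 1$ and $g_k = g_{k-1} u_k \dot{s}_k$. Sending this point to $g_\ell P$ is a diffeomorphism from $Y$ onto $U w_\circ P/P$. The latter is a fibre bundle over $U w_\circ P_\Theta/P_\Theta$ whose fibres are affine spaces. Therefore
\begin{equation} \label{eq:lift}
\pi_0(\Omega_\Theta) = \pi_0(Y_\Theta), \qquad \textup{where } Y_\Theta = \{ g_\ell \in U^- P_\Theta \} \subset Y.
\end{equation}

Let $I$ be the set of indices whose letter is thin. For $k = (\alpha, t) \in I$ consider the function
$$ f_k = f_{\alpha, t} = D_\alpha(g_k) \colon Y \too \R, $$
and set $f_{\alpha, 0} = 1$. By Lemma \ref{lem:minors} (1), the value of $D_\alpha(g_j)$ changes only when $j$ reaches an occurrence of $\alpha$. In particular $f_{\alpha, h_\alpha} = D_\alpha(g_\ell)$. For $\alpha \in \Theta_1$ this function does not vanish on $Y_\Theta$, and the signs of these functions define the map $\sgn$ of the Introduction.

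Signs are written additively. Where the $f_k$ do not vanish, the \emph{sign vector} is the element $x \in \F^I$ such that $f_k$ has sign $(-1)^{x_k}$. By convention $x_{\alpha, 0} = 0$. Let $(e_k)_{k \in I}$ be the standard basis of $\F^I$. To an inner index $k = (\alpha, t) \in I$ attach the linear form
\begin{equation} \label{eq:L}
L_k(x) = x_{\alpha, t-1} + x_{\alpha, t+1} + \sum_{\beta \in \Delta_1 \textup{ adjacent to } \alpha} \langle \alpha, \beta^\vee \rangle \, (x_{\beta, t'-1} + x_{\beta, t'}).
\end{equation}
It does not involve the coordinate $x_k$.

\begin{definition} Let $\sim$ be the equivalence relation on $\F^I$ generated by the following moves:
\begin{enumerate}
\item[(M1)] $x \mapsto x + e_k$, where $k$ is inner and $L_k(x) = 1$;
\item[(M2)] $x \mapsto x + e_k$, where $k$ is last and $\alpha_k \notin \Theta$.
\end{enumerate}
\end{definition}

\begin{proposition} \label{prop:model} Taking sign vectors induces a bijection
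$$ \pi_0(\Omega_\Theta) \stackrel{\sim}{\too} \F^I/\!\sim. $$
\end{proposition}

The proof occupies the remainder of this section.

\subsection{Strata} Let us see how the position changes in one step of a gallery.

\begin{lemma} \label{lem:step} Let $\beta \in \Delta$, let $n \in N$ represent $w \in W$, and let $g \in U^- n U$.
\begin{enumerate}
\item If $w\beta < 0$, then $g u \dot{s}_\beta \in U^- n \dot{s}_\beta U$ for all $u \in U_\beta$.
\item If $w\beta > 0$, there is $u_0 \in U_\beta$, depending smoothly on $g \in U^- w P$, such that for $u \in U_\beta$ and $y = u_0 u$,
$$ g u \dot{s}_\beta \in \begin{cases} U^- n\, m(y)\, U & \textup{if } y \neq 1, \\ U^- n \dot{s}_\beta U & \textup{if } y = 1. \end{cases} $$
\end{enumerate}
\end{lemma}

\begin{proof} Write $g = u^- n u^+$ with $u^- \in U^-$ and $u^+ \in U \cap n^{-1} U n$. The element $u^+$ depends smoothly on $g$ in the cell. Decompose it as $u' u_0$ with $u' \in U^\beta$ and $u_0 \in U_\beta$. Since $G_\beta$ normalizes $U^\beta$, one has $g u \dot{s}_\beta \in U^- n y \dot{s}_\beta U$ with $y = u_0 u$.

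If $w\beta < 0$, then $n y n^{-1} \in U^-$, whence (1). If $w\beta > 0$, then $n U_{-\beta} n^{-1} \subset U^-$, and (2) follows from \eqref{eq:rankone}.
\end{proof}

Following Deodhar, partition $Y$ according to the sequence $(\sigma_0, \dots, \sigma_\ell)$ of positions of $g_0, \dots, g_\ell$. Say that the $k$-th step is \emph{stationary} if $\sigma_k = \sigma_{k-1}$, \emph{ascending} if $\sigma_k > \sigma_{k-1}$, and \emph{descending} otherwise. By Lemma \ref{lem:step}, a non-empty stratum is a submanifold diffeomorphic to a product with
\begin{itemize}
\item a factor $U_{\alpha_k} \smallsetminus \{1\}$, with coordinate $y$, for each stationary step;
\item a factor $U_{\alpha_k}$ for each descending step.
\end{itemize}
Its codimension is the sum of the $d_{\alpha_k}$ over the ascending steps.

At a stationary step $j$ with thin letter $\beta$ and coordinate $y = y_\beta(\tau_j)$, one has
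\begin{equation} \label{eq:stationary}
D_\beta(g_j) = \tau_j D_\beta(g_{j-1}).
\end{equation}

The open stratum $Y^\circ$ is the one where all steps are stationary. On it the functions $f_k$ do not vanish. By \eqref{eq:stationary}, prescribing their signs is the same as prescribing the signs of the $\tau_j$. The factors $U_\beta \smallsetminus \{1\}$ with $d_\beta \ge 2$ are connected. Hence, for each $x \in \F^I$, the set $Y^\circ(x)$ of points of $Y^\circ$ with sign vector $x$ is non-empty and connected.

\subsection{Walls} A stratum of codimension one has a single ascending step, at an index $k = (\alpha, t) \in I$. Call this stratum $Y_k$. As $\alpha$ is the only simple root made negative by $s_\alpha$, its positions are
$$ \sigma_j = \begin{cases} s_\alpha & \textup{if } k \le j < k^+, \\ 1 & \textup{otherwise,} \end{cases} $$
where $k^+ = \ell + 1$ if $k$ is last. Thus $Y_k$ is contained in $Y_\Theta$ if $k$ is inner or $\alpha \notin \Theta$, and is disjoint from it otherwise. By Lemma \ref{lem:minors} (1), the function $f_k$ vanishes on $Y_k$, while the $f_j$ with $j \neq k$ have no zero there.

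\begin{lemma} \label{lem:wall} Let $k \in I$ and $x \in \F^I$. There is a point of $Y_k$ at which $f_j$ has sign $(-1)^{x_j}$ for all $j \neq k$ if and only if $k$ is last, or $k$ is inner and $L_k(x) = 1$.
\end{lemma}

\begin{proof} All the steps other than $k$ and $k^+$ are stationary. By \eqref{eq:stationary}, the signs of the $f_j$ with $j \neq k, k^+$ can be prescribed arbitrarily, one after the other. This settles the case where $k$ is last.

Suppose that $k = (\alpha, t)$ is inner. It remains to compute the sign of $f_{k^+}$ on $Y_k$. Since $D_\alpha(g_{k^+-1}) = 0$, Lemma \ref{lem:minors} (2) gives
$$ D'_\alpha(g_k) = -f_{\alpha, t-1}, \qquad D'_\alpha(g_{k^+-1}) = f_{\alpha, t+1}. $$
Let $k < j < k^+$ and $\beta = \alpha_j$. The $j$-th step is stationary in position $s_\alpha$, say with coordinate $y$. By Lemmas \ref{lem:step} and \ref{lem:minors} (3),
$$ D'_\alpha(g_j) = a_\alpha(m(y))^{-1} D'_\alpha(g_{j-1}). $$
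If $\beta$ is not thin, then $a_\alpha(m(y)) > 0$ by Lemma \ref{lem:connected}. If $\beta$ is thin, then
$$ a_\alpha(m(y)) = \tau_j^{\langle \alpha, \beta^\vee \rangle}. $$
This equals $1$ unless $\beta$ is adjacent to $\alpha$, in which case $\tau_j = f_{\beta, t'}/f_{\beta, t'-1}$. Consequently $f_{\alpha, t+1}$ has the same sign as
$$ -f_{\alpha, t-1} \prod_{\beta \in \Delta_1 \textup{ adjacent to } \alpha} (f_{\beta, t'-1} f_{\beta, t'})^{\langle \alpha, \beta^\vee \rangle}. $$
This is the condition $L_k(x) = 1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}] Near a point of $Y_k$ one has $\sigma_j \in \{1, s_\alpha\}$ for $k \le j < k^+$ and $\sigma_j = 1$ for the other indices. A step with letter $\beta \neq \alpha$ cannot pass between the positions $1$ and $s_\alpha$. Hence $Y^\circ \cup Y_k$ is open.

Let $Y'$ be the union of $Y^\circ$ and of the walls $Y_k$ contained in $Y_\Theta$. It is open, and its complement in $Y_\Theta$ is a finite union of submanifolds of codimension at least $2$. So $\pi_0(Y') = \pi_0(Y_\Theta)$.

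By Lemma \ref{lem:minors} (2), the derivative of $f_k$ with respect to the coordinate $u_k$ is $f_{\alpha, t-1}$, which is non-zero on $Y_k$. Near each point of $Y_k$, the two sides of the wall therefore lie in $Y^\circ(x)$ and $Y^\circ(x + e_k)$, where the $x_j$ with $j \neq k$ are the signs at that point. By Lemma \ref{lem:wall}, the pairs $\{x, x+e_k\}$ arising from the walls in $Y'$ are exactly the moves (M1) and (M2). Thus $\pi_0(Y') = \F^I/\!\sim$, and one concludes by \eqref{eq:lift}.
\end{proof}

\section{Counting the components} \label{sec:count}

\subsection{Free indices} Call an index $j \in I$ \emph{free} if $x \sim x + e_j$ for every $x \in \F^I$. Call a thin root \emph{loose} if all the inner indices of its row are free.

\begin{lemma} \label{lem:spread} Let $j$ be a free index and $k$ an inner index with $L_k(e_j) = 1$. Then $k$ is free.
\end{lemma}

\begin{proof} If $L_k(x) = 1$, then $x \sim x + e_k$ by (M1). Otherwise $L_k(x + e_j) = 1$, and
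\[ x \sim x + e_j \sim x + e_j + e_k \sim x + e_k. \qedhere \]
\end{proof}

\begin{proposition} \label{prop:loose} Let $\beta_0, \dots, \beta_p$ be a path of thin roots in the Dynkin diagram. Suppose that $\beta_0 \notin \Theta$ and that $\langle \beta_i, \beta_{i-1}^\vee \rangle$ is odd for $i = 1, \dots, p$. Then $\beta_p$ is loose.
\end{proposition}

\begin{proof} The last index of the row of $\beta_0$ is free by (M2). The form $L_{\beta_0, t}$ involves $x_{\beta_0, t+1}$, so Lemma \ref{lem:spread} and a descending induction on $t$ show that the whole row is free.

Suppose that $\beta = \beta_{i-1}$ is loose, and let $(\alpha, t)$ be an inner index with $\alpha = \beta_i$. The form $L_{\alpha, t}$ involves $x_{\beta, t'-1}$ and $x_{\beta, t'}$, with $1 \le t' \le h_\beta$. If $t' < h_\beta$, then $(\beta, t')$ is inner, hence free. If $t' = h_\beta \ge 2$, then $(\beta, t'-1)$ is free. Finally $h_\beta = 1$ forces $\Sigma$ to be of type $A_2$; then $\beta = \beta_0$ and $(\beta, 1)$ is free. In all cases $(\alpha, t)$ is free by Lemma \ref{lem:spread}.
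\end{proof}

For adjacent simple roots of a reduced system, $\langle \alpha, \beta^\vee \rangle$ is even only if the edge is double, $\alpha$ is long and $\beta$ is short.

\begin{proof}[Proof of Theorem \ref{thm:cells} (1)] If $\Delta_1$ is empty, so is $I$, and $\Omega_\Theta$ is connected. Otherwise $\Sigma$ is reduced. Since the pair is ordinary, there is a thin root $\beta_0 \notin \Theta$, and it can be chosen long if the diagram has a double edge. Every thin root is then the end of a path as in Proposition \ref{prop:loose}.

So all indices are free, except the last indices of the rows of $\Theta_1$. No move changes these coordinates, and they give the map $\sgn$. Hence $\sgn$ is bijective.
\end{proof}

\subsection{The long rows} \label{par:long} Suppose now that $(\g, \Theta)$ is special. The long simple roots form a diagram of type $A_l$, and all rows have the same length $m = h/2$:
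$$ (l, m) = \begin{cases} (1, n) & \textup{in type } C_n, \\ (n-1, n) & \textup{in type } B_n, \\ (2, 6) & \textup{in type } F_4. \end{cases} $$
Let $J \subset I$ be the union of the long rows and set $E = \F^J$.

If $\g$ is not split, then $I = J$. If $\g$ is split, some short root lies outside $\Theta$, and all short roots are loose by Proposition \ref{prop:loose}. In both cases the forms $L_k$ with $k \in J$ involve only coordinates in $J$, because $\langle \alpha, \beta^\vee \rangle$ is even for $\alpha$ long and $\beta$ short. It follows that
\begin{equation} \label{eq:product}
\pi_0(\Omega_\Theta) = (E/\Gamma) \times \F^{\,r-l}.
\end{equation}
Here $\Gamma$ is generated by the maps $x \mapsto x + L_k(x) e_k$ with $k \in J$ inner, and the second factor records the last coordinates of the short rows of $\Theta_1$.

Make $J$ into a graph as follows. Join consecutive indices in each row. For adjacent long roots $\alpha \in \Delta^+$ and $\beta \in \Delta^-$, join $(\beta, t)$ to $(\alpha, t)$ and, if $t < m$, to $(\alpha, t+1)$. Then $L_k(x)$ is the sum of the $x_j$ over the neighbours $j$ of $k$. Set
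$$ Q(x) = \sum_{j \in J} x_j^2 + \sum_{\textup{edges } \{j,k\}} x_j x_k. $$
One has $Q(e_k) = 1$ and $L_k = b(\cdot, e_k)$. So $\Gamma$ is generated by the transvections $\tau_e$ with $e$ in $B = \{e_k : k \in J \textup{ inner}\}$. The cosets of $E_B$, which we call \emph{slices}, are obtained by fixing the $l$ last coordinates.

Let $K \subset E$ be the subspace of points fixed by $\Gamma$. The equation $L_k(x) = 0$ expresses $x_{k^+}$ in terms of coordinates of smaller index. Therefore the forms $L_k$ are linearly independent, and the first coordinates of the rows give an isomorphism
\begin{equation} \label{eq:K}
K \stackrel{\sim}{\too} \F^{\,l}, \qquad x \longmapsto (x_{\alpha, 1})_{\alpha \textup{ long}}.
\end{equation}

\begin{proposition} \label{prop:orbits} The orbits of $\Gamma$ in $E$ are as follows.
\begin{enumerate}
\item In type $C_n$ there are $n+1$ orbits.
\item In type $B_3$ there are $11$ orbits.
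\item In types $B_n$ $(n \ge 4)$ and $F_4$, there are $2^l$ fixed points and, in each of the $2^l$ slices, two further orbits distinguished by $Q$.
\end{enumerate}
\end{proposition}

\begin{proof} (1) There is a single row $x_1, \dots, x_n$. In the coordinates $\delta_t = x_{t-1} + x_t$ one has $L_t = \delta_t + \delta_{t+1}$, and the $t$-th generator exchanges $\delta_t$ and $\delta_{t+1}$. So the orbits are classified by the number of $t$ with $\delta_t = 1$.

(2) There are two rows of length $3$. The moves are the same as those of the split group $G_2$ with $\Theta = \Delta$, for which $h = 6$ and both Cartan integers are odd. By Proposition \ref{prop:model}, the orbits correspond to the components of the intersection of two opposite open cells in the complete flag manifold of $G_2$. Rietsch showed that there are $11$ of them \cite{Rietsch}.

(3) The graph of $B$ is connected. In type $B_n$ with $n \ge 4$, take three consecutive long roots $\alpha, \beta, \gamma$. We may suppose that the partition of $\Delta$ was chosen with $\beta \in \Delta^-$. The inner indices
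$$ (\alpha, 1),\ (\alpha, 2),\ (\beta, 2),\ (\gamma, 2),\ (\gamma, 1) $$
form an induced path, and among them $(\beta, 3)$ is adjacent only to $(\beta, 2)$. These six indices span a diagram $E_6$, and Theorem \ref{thm:SSVZ} applies.

In type $F_4$, let $\alpha \in \Delta^+$ and $\beta \in \Delta^-$ be the long roots. Write $p_t = e_{\alpha, t}$ and $q_t = e_{\beta, t}$ for $t = 1, \dots, 5$. Consider
$$ q = q_3 + q_4 + q_5 = \tau_{q_5} \tau_{q_4}(q_3). $$
The transvection $\tau_q$ is the conjugate of $\tau_{q_3}$ by $\tau_{q_5} \tau_{q_4}$. Replacing $q_3$ by $q$ in $B$ thus changes neither $E_B$ nor $\Gamma$. Among the vertices of the path $p_1, \dots, p_5$, the vector $q$ is adjacent only to $p_3$. The new graph is connected and contains $E_6$, so Theorem \ref{thm:SSVZ} applies again.
\end{proof}

Theorem \ref{thm:cells} (2) follows from \eqref{eq:product} and Proposition \ref{prop:orbits}. Note that $r = l$ in type $B_n$.

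\subsection{Positive structures} According to the classification of Guichard and Wienhard \cite{GW}, the group $G$ has a $\Theta'$-positive structure exactly in the following cases:
\begin{itemize}
\item $\g$ is split and $\Theta' = \Delta$;
\item $\g$ is Hermitian of tube type, or is $\mathfrak{so}(p,q)$ with $p > q \ge 2$, or is a real form of a complex simple Lie algebra with restricted root system $F_4$; and $\Theta'$ is the set of long simple roots.
\end{itemize}
In rank at least $2$, the algebras in the second item are those for which $\Sigma$ is of type $B_n$, $C_n$ or $F_4$ and the long roots are thin. Hence $\Theta$ contains such a subset $\Theta'$ if and only if $(\g, \Theta)$ is complete or special.

\begin{proof}[Proof of Corollary \ref{cor:positivity}] Surjectivity follows from Proposition \ref{prop:model}. For ordinary and special pairs the statement about injectivity follows from Theorem \ref{thm:cells}. Suppose the pair is complete, of rank $r \ge 2$. As in \eqref{eq:K}, the forms $L_k$ have exactly $2^r$ common zeros, and each of them is an equivalence class by itself. Since $|I| > r$ there are other classes, so $\sgn$ is not injective.
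\end{proof}

\section{Triples of flags} \label{sec:triples}

\subsection{Setup} Suppose $\Theta = \Theta^\ast$. The group $G$ is transitive on pairs of transverse flags, and the stabilizer of the standard pair is the Levi subgroup $L = P_\Theta \cap w_\circ P_\Theta w_\circ^{-1}$. Hence $T_\Theta = G \times_L \Omega_\Theta$. Since $G$ is connected,
$$ \pi_0(T_\Theta) = \pi_0(\Omega_\Theta)/L. $$
Every connected component of $L$ meets $Z$, and every connected component of $Z$ contains an element $\lambda(-1)$ with $\lambda$ in the coroot lattice $\Lambda$ of $\Sigma$ \cite[Theorems 7.53 and 7.55, Proposition 7.82]{Knapp}. It is therefore enough to know how these elements act.

Set $w_k = s_{\alpha_1} \cdots s_{\alpha_k}$. For a coweight $\lambda$ define $\xi(\lambda) \in \F^I$ by
$$ \xi(\lambda)_k = \langle \omega_{\alpha_k} - w_k \omega_{\alpha_k}, \lambda \rangle \bmod 2. $$
This makes sense because $\omega_{\alpha_k} - w_k \omega_{\alpha_k}$ lies in the root lattice. At a last index one finds
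\begin{equation} \label{eq:last}
\xi(\lambda)_{\alpha, h_\alpha} = \langle \omega_\alpha + \omega_{\alpha^\ast}, \lambda \rangle \bmod 2.
\end{equation}

\begin{lemma} \label{lem:translation} For $\lambda \in \Lambda$, the element $\lambda(-1)$ acts on $\F^I/\!\sim$ as the translation by $\xi(\lambda)$.
\end{lemma}

\begin{proof} Set $z_k = (w_k^{-1} \lambda)(-1)$, so that $z_0 = \lambda(-1)$. The action of $z_0$ on $Y$ replaces $u_k$ by $z_{k-1} u_k z_{k-1}^{-1}$, hence $g_k$ by $z_0 g_k z_k^{-1}$. It multiplies $f_k$ by $\chi_{\alpha_k}(z_0) \chi_{\alpha_k}(z_k)^{-1} = (-1)^{\xi(\lambda)_k}$.
\end{proof}

For a special pair, keep the notation of Section \ref{par:long}. Let $\bar{\xi}(\lambda) \in E$ be the restriction of $\xi(\lambda)$ to the long rows, and set $R = \bar{\xi}(\Lambda)$.

\begin{lemma} \label{lem:R} Suppose that $(\g, \Theta)$ is special.
\begin{enumerate}
\item $R$ is a subgroup of $K$. Its index $\kappa$ is $1$ if $l$ is even and $2$ if $l$ is odd.
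\item In types $B_n$ and $F_4$ one has $K \subset E_B$, and $b$ induces a perfect pairing between $E/E_B$ and $K$.
\end{enumerate}
\end{lemma}

\begin{proof} (1) For any index $k = (\alpha, t)$ set $\mu_{\alpha, t} = w_k \omega_\alpha$, where $\omega_\alpha$ is the fundamental weight of $\Sigma$, and set $\mu_{\alpha, 0} = \omega_\alpha$. Let $k$ be inner. Apply $w_{k-1}$ and $w_{k^+-1}$ to the identity
$$ \omega_\alpha + s_\alpha \omega_\alpha + \sum_{\beta \textup{ adjacent to } \alpha} \langle \alpha, \beta^\vee \rangle \, \omega_\beta = 0 $$
and subtract. This gives
$$ \mu_{\alpha, t+1} - \mu_{\alpha, t-1} + \sum_{\beta \textup{ adjacent to } \alpha} \langle \alpha, \beta^\vee \rangle \, (\mu_{\beta, t'} - \mu_{\beta, t'-1}) = 0. $$
All the differences occurring here lie in the root lattice, and for $\alpha$ long a short root $\beta$ has an even coefficient. Pairing with a coweight $\lambda$ yields $L_k(\bar{\xi}(\lambda)) = 0$. So $\bar{\xi}(\lambda) \in K$ for every coweight $\lambda$.

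Let $\alpha$ be long. The weight $\omega_\alpha - \mu_{\alpha, 1}$ equals $\alpha$ if $\alpha \in \Delta^+$. If $\alpha \in \Delta^-$ it equals $c_+ \alpha$, which is congruent modulo twice the root lattice to the sum of $\alpha$ and of its long neighbours. In view of \eqref{eq:K}, the map $\bar{\xi}$ is therefore the composition of
$$ \lambda \longmapsto (\langle \alpha, \lambda \rangle)_{\alpha \textup{ long}} \in \F^{\,l} $$
with an isomorphism $\F^{\,l} \simeq K$. In particular $\bar{\xi}$ maps the coweight lattice onto $K$. The image of $\Lambda$ in $\F^{\,l}$ is spanned by the columns of the Cartan matrix of $A_l$. Modulo $2$, this matrix has corank $0$ for $l$ even and $1$ for $l$ odd.

(2) In these types $\alpha^\ast = \alpha$, and $\omega_\alpha$ lies in the root lattice for $\alpha$ long. By \eqref{eq:last}, the last coordinates of $\bar{\xi}(\lambda)$ vanish for every coweight $\lambda$. Hence $K \subset E_B$.

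By definition $K$ is orthogonal to $E_B$. If $\eta = \sum \eta_k e_k$ is a non-zero element of $K$, then $b(\cdot, \eta) = \sum \eta_k L_k$ is non-zero, because the $L_k$ are linearly independent. Since $E/E_B$ and $K$ both have dimension $l$, the pairing is perfect.
\end{proof}

\subsection{The quotient}

\begin{proof}[Proof of Theorem \ref{thm:triples}] Suppose first that the pair is ordinary, so that $\pi_0(\Omega_\Theta) = \F^{\Theta_1}$. By \eqref{eq:last}, a simple coroot $\alpha^\vee$ acts trivially unless $\alpha \in \Theta_1$ and $\alpha^\ast \neq \alpha$. In that case it changes the two coordinates $\alpha$ and $\alpha^\ast$. The quotient has $2^{r^\ast}$ elements.

Suppose now that the pair is special. The opposition involution is trivial, so by \eqref{eq:last} the lattice $\Lambda$ acts trivially on the second factor of \eqref{eq:product}. It remains to count the orbits of $R$ in $E/\Gamma$, and to multiply by $2^{r-l}$. In type $C_n$ one has $l = 1$, hence $R = 0$ by Lemma \ref{lem:R} (1), and there is nothing more to prove.

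Consider the types $B_n$ and $F_4$. The $2^l$ fixed points of $\Gamma$ form $\kappa$ orbits under $R$. By Lemma \ref{lem:R} (2), the translation by $\eta \in R$ preserves each slice, and it changes $Q$ by
$$ Q(x + \eta) - Q(x) = Q(\eta) + b(x, \eta), $$
a quantity depending only on $\eta$ and on the slice of $x$. The form $Q$ is linear on $R$, since $b$ vanishes on $K \times K$. As the pairing is perfect, there are exactly $\kappa$ slices on which the right-hand side vanishes for all $\eta \in R$. On each of the other $2^l - \kappa$ slices, some element of $R$ exchanges the two levels of $Q$.

In types $B_n$ ($n \ge 4$) and $F_4$, Proposition \ref{prop:orbits} (3) then gives
$$ \kappa + 2\kappa + (2^l - \kappa) = 2^l + 2\kappa $$
orbits. With $l = n-1$ this is the value in the table. For $F_4$ it equals $6$, which leads to $6 \cdot 2^{r-2} = 3 \cdot 2^{r-1}$ components.

In type $B_3$ one has $l = 2$ and $\kappa = 1$. Each of the four slices has $16$ points, hence contains points outside $K$. In three of them $R$ exchanges the levels of $Q$, so each of these contains at least two non-trivial $\Gamma$-orbits. The fourth contains at least one. Together with the fixed points this makes at least $4 + 6 + 1$ orbits, and by Proposition \ref{prop:orbits} (2) there are no others. The quotient by $R$ has $1 + 3 + 1 = 5$ elements.
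\end{proof}

\subsection{Real forms} We end by spelling out the result for three families.

\begin{example}[$\SL_d(\R)$] Let $\Theta$ be a proper subset of $\{1, \dots, d-1\}$ stable under $j \mapsto d-j$. Then $\Omega_\Theta$ is the set of block upper triangular matrices, with identity diagonal blocks cut at $\Theta$, whose upper right $j \times j$ minor is non-zero for all $j \in \Theta$. Every choice of signs for these minors defines a non-empty connected set. The space $T_\Theta$ has $2^{\lceil |\Theta|/2 \rceil}$ components.
\end{example}

\begin{example}[$\mathrm{Sp}_{2n}(\R)$] Consider isotropic flags with dimensions in a proper subset $\Theta$ of $\{1, \dots, n\}$. Both $\Omega_\Theta$ and $T_\Theta$ have $2^{|\Theta|}$ components if $n \notin \Theta$, and $(n+1) 2^{|\Theta|-1}$ if $n \in \Theta$. In the second case, the first factor of \eqref{eq:product} is the set of components for $\Theta = \{n\}$. So the Maslov index of the three Lagrangians and the signs of the other minors form a complete set of invariants.
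\end{example}

\begin{example}[Exceptional groups] For the split groups $E_6$, $E_7$, $E_8$ and $G_2$, and for $\Theta \neq \Delta$, the space $\Omega_\Theta$ has $2^{|\Theta|}$ components. For the four real forms with restricted root system $F_4$, take for $\Theta$ the two long roots; this is the flag manifold carrying the exceptional positive structure. Then $\Omega_\Theta$ has $12$ components and $T_\Theta$ has $6$.
\end{example}

\end{document}
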